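\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the pairing theorem]{A short proof of the pairing between outlying zeros and critical points of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a polynomial of degree $n$ with boundedly many deterministic roots, the others being sampled independently from a compactly supported measure $\mu$. O'Rourke and Williams proved that, away from the support of $\mu$ and the zeros of its Cauchy--Stieltjes transform, the critical points pair one-to-one with the deterministic roots. We give a short proof that uses only the continuity of roots and Hoeffding's inequality for coin tosses. It places the partner of each outlying root $\xi$ within $O((1+|\xi|)/n)$ of $\xi$, without assuming that these roots are bounded or separated. An appendix gives a short proof of the same authors' theorem on the limiting distribution of the critical points.
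\end{abstract}

\maketitle

\section{Introduction}

The zeros of the derivative of a complex polynomial are called its \emph{critical points}. By the Gauss--Lucas theorem, they lie in the convex hull of the roots. Much more can be said when the roots are random. Let $X_1,X_2,\ldots$ be independent and identically distributed (iid) complex random variables with law $\mu$. Pemantle and Rivin \cite{PR} conjectured that the empirical measure of the critical points of $\prod_{j=1}^n(z-X_j)$ tends to $\mu$, and proved this under an energy condition. Kabluchko \cite{K} established convergence in probability for every $\mu$, and Angst, Malicet, and Poly \cite{AMP} established almost sure convergence.

O'Rourke and Williams \cite{OW} replaced a few of the random roots by deterministic ones, obtaining
\begin{equation}\label{eq:pn}
p_n(z):=\prod_{j=1}^{n-k}(z-X_j)\prod_{l=1}^{k}(z-\xi_l).
\end{equation}
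Their main theorem, restated as Theorem \ref{thm:main} below, counts and locates the outlying critical points of $p_n$. The purpose of this note is to give a simpler proof of it.

\subsection{Asymptotic notation}
The symbols $O$ and $o$ refer to the limit $n\to\infty$. Roots and critical points are always counted with multiplicity. Theorem numbers in \cite{OW,OW2} are those of the arXiv versions.

\section{Main results}

Write $p_n=fg$, where $g$ collects the outlying roots. In the region of interest, $f'/f$ has size proportional to $n$, whereas $g'/g$ can be that large only very near a root of $g$. We deform $f'g$ into $p_n'=f'g+fg'$ and follow the zeros. The comparison of $f'/f$ with $g'/g$ prevents any zero from entering or leaving the region, and it traps those that start at the roots of $g$.

The proof in \cite{OW} takes a different route. It realizes the critical points as eigenvalues of a companion matrix, reduces to a small determinant by a Schur complement and the Sherman--Morrison formula, and then applies a determinant perturbation bound and Rouch\'e's theorem. Its probabilistic input comes from a net argument. None of these steps is needed here.

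Comparing logarithmic derivatives is not a new idea. The closest work we know is that of Steinerberger \cite{St}, who counts and locates the outlying critical points of a deterministic polynomial when the outlying roots lie outside a convex set containing all the others. Our inequality \eqref{eq:trap} is essentially the one used in the proof of \cite[Theorem 3]{St}. Richards \cite{R1,R2} applies Rouch\'e's theorem to logarithmic derivatives, and in \cite{R2} handles clustered points by bounding the diameter of a chain of disks. Following zeros along a deformation is the classical argument for Gershgorin's disk theorem \cite[Section 6.1]{HJ}. Our contribution is to combine these ideas with an estimate weighted by the distance to the exceptional set. This treats nonconvex supports, clustered roots, and roots tending to infinity all at once.

For random roots, pairing results were also proved by Hanin \cite{H}, by Kabluchko and Seidel \cite{KS}, and in a second paper of O'Rourke and Williams \cite{OW2}. The last two give finer asymptotics than ours near an isolated root. To exclude further outlying critical points, however, \cite[Remark 2.11]{OW2} appeals to \cite{OW}.

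\subsection{Limiting distribution of the critical points}
The following result is logically independent of the rest of the note, and we reprove it in Appendix \ref{sec:app}.

\begin{theorem}[Theorem 2.1 of \cite{OW}]\label{thm:global}
Let $\mu$ be any probability measure on $\C$. In \eqref{eq:pn}, let $k=k_n=o(n)$, and let the deterministic roots depend arbitrarily on $n$. Then the empirical measure $\mu_n'$ of the critical points of $p_n$ satisfies $\int\varphi\,d\mu_n'\to\int\varphi\,d\mu$ in probability for each bounded continuous $\varphi$.
\end{theorem}

\subsection{Locations of the outlying critical points}
Suppose now that $\mu$ has compact support. Its Cauchy--Stieltjes transform and the zero set of that transform are
\[
m_\mu(z):=\int\frac{d\mu(x)}{z-x}\quad(z\notin\supp\mu),\qquad
M_\mu:=\{z\notin\supp\mu: m_\mu(z)=0\}.
\]
Put
\[
d(z):=\dist(z,\supp\mu\cup M_\mu),\qquad N_\mu(\eps):=\{z\in\C:d(z)<\eps\}.
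\]
We use repeatedly that $d(z)\le d(w)+|z-w|$. Here is the main theorem of \cite{OW}.

\begin{theorem}[Theorem 2.11 of \cite{OW}]\label{thm:main}
Let $\mu$ be compactly supported and let $\eps>0$. In \eqref{eq:pn}, take $k=k_n=O(1)$ and deterministic roots $\xi_l=\xi_l^{(n)}$ with $\max_l|\xi_l^{(n)}|=O(1)$. Assume that, for large $n$, the first $s$ of these roots lie outside $N_\mu(3\eps)$ and the others lie in $N_\mu(\eps)$. Then almost surely, for all large $n$, the polynomial $p_n$ has exactly $s$ critical points outside $N_\mu(2\eps)$, and they can be labeled $w_1,\ldots,w_s$ so that $w_l=\xi_l^{(n)}+o(1)$ for $1\le l\le s$.
\end{theorem}

Our argument gives the following stronger statement with no extra work.

\begin{theorem}[Quantitative pairing]\label{thm:quant}
Let $\mu$ be compactly supported and let $\eps>0$. There are $C,c>0$, depending only on $\mu$ and $\eps$, with the following property. Suppose that $0\le s\le k\le cn$ and $s^2\le cn$, that $\xi_1,\ldots,\xi_s\notin N_\mu(3\eps)$, and that $\xi_{s+1},\ldots,\xi_k\in N_\mu(\eps)$. Then, with probability at least $1-Ce^{-cn}$, the polynomial $p_n$ has exactly $s$ critical points outside $N_\mu(2\eps)$, and they can be labeled so that
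\begin{equation}\label{eq:quant}
|w_l-\xi_l|\le\frac{Cs^2(1+|\xi_l|)}{n},\qquad 1\le l\le s.
\end{equation}
\end{theorem}

The other results of \cite{OW} on outliers are special cases. Parts (i) and (ii) below are Theorems 2.3 and 2.9 there, and part (iii) with $s=1$ is Theorem 2.12.

\begin{corollary}\label{cor:others}
Let $\mu$ be compactly supported.
\begin{enumerate}
\item[(i)] If $k=0$ and $\eps>0$, then all critical points of $p_n$ lie in $N_\mu(\eps)$ with probability at least $1-Ce^{-cn}$, where $C,c>0$ depend only on $\mu$ and $\eps$.
\item[(ii)] Let $\xi_1,\ldots,\xi_k$ be fixed, with exactly $\xi_1,\ldots,\xi_s$ outside $\supp\mu\cup M_\mu$, and let $\eps>0$ be small enough. Almost surely, for large $n$, there are exactly $s$ critical points outside $N_\mu(\eps)$, and they can be labeled so that $w_l=\xi_l+O(1/n)$.
\item[(iii)] Theorem \ref{thm:main} holds without the assumption $\max_l|\xi_l^{(n)}|=O(1)$ if the error $o(1)$ is replaced by $O((1+|\xi_l^{(n)}|)/n)$.
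\end{enumerate}
\end{corollary}

It is conjectured in \cite{OW} that the boundedness assumption can be dropped. By (iii), the count never needs it, and the error is still $o(1)$ whenever $\xi_l^{(n)}=o(n)$. For faster growth the error term has to change.

\begin{example}
If $\mu=\delta_0$ and $k=1$, then $p_n(z)=z^{n-1}(z-\xi_1)$, whose outlying critical point is $(1-1/n)\xi_1$. It lies at distance exactly $|\xi_1|/n$ from $\xi_1$.
\end{example}

\subsection{Outline}
Section \ref{sec:tools} states the two standard facts we use. Section \ref{sec:proofs} proves Theorems \ref{thm:main} and \ref{thm:quant} and Corollary \ref{cor:others}. Appendix \ref{sec:app} proves Theorem \ref{thm:global}.

\section{Tools}\label{sec:tools}

\begin{lemma}[Hoeffding's inequality \cite{Ho}]\label{lem:hoeffding}
If $S$ is binomial with parameters $n$ and $q$, then $\Prob(|S/n-q|\ge t)\le 2e^{-2nt^2}$ for all $t>0$.
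\end{lemma}

\begin{lemma}[Continuity of roots; see {\cite[Chapter II, Section 5.2]{Kato}}]\label{lem:roots}
Let $F_t$, $0\le t\le1$, be polynomials of a common degree $n-1$ whose coefficients are continuous in $t$. There are continuous functions $w_1,\ldots,w_{n-1}:[0,1]\to\C$ such that $w_1(t),\ldots,w_{n-1}(t)$ are the zeros of $F_t$ for every $t$.
\end{lemma}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:quant}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:others}}
When $k_n=O(1)$, Theorem \ref{thm:quant} applies for all large $n$, and its failure probabilities are summable. The Borel--Cantelli lemma gives Corollary \ref{cor:others}(iii), which contains Theorem \ref{thm:main}. Parts (i) and (ii) follow from Theorem \ref{thm:quant} and part (iii), respectively, with $\eps/2$ in place of $\eps$. For (ii), note that $\supp\mu\cup M_\mu$ is closed, so $d(\xi_l)>0$ for $l\le s$. \qed

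\subsection{Proof of Theorem \ref{thm:quant}}
Fix $\mu$ and $\eps$, and let
\[
\Omega:=\C\setminus N_\mu(2\eps)=\{z:d(z)\ge2\eps\}.
\]
The first lemma contains all of the probability.

\begin{lemma}\label{lem:field}
There are $a,r>0$, depending only on $\mu$ and $\eps$, such that for each $n\ge1$, with probability at least $1-2r\exp(-2a^2n/r^2)$,
\[
d(z)\Bigg|\sum_{j=1}^n\frac1{z-X_j}\Bigg|\ge an\qquad\text{for all }z\in\Omega.
\]
\end{lemma}

\begin{proof}
As $z\to\infty$ we have $zm_\mu(z)\to1$. Hence $M_\mu$ is bounded, $d(z)/|z|\to1$, and $d(z)|m_\mu(z)|\to1$. The function $d\,|m_\mu|$ is continuous and positive on the closed set $\Omega$, so it is at least $3a$ there, for some $a>0$.

For $z\in\Omega$, put $h_z(x):=d(z)/(z-x)$. If $x,y\in\supp\mu$, then both $|z-x|$ and $|z-y|$ are at least $d(z)\ge2\eps$, and so
\[
|h_z(x)|\le1,\qquad |h_z(x)-h_z(y)|\le\frac{|x-y|}{2\eps}.
\]
Partition $\supp\mu$ into Borel sets $K_1,\ldots,K_r$ of diameter at most $a\eps$. On each $K_i$, the function $h_z$ is within $a/2$ of a constant of modulus at most $1$. The measure $\nu_n:=\frac1n\sum_{j=1}^n\delta_{X_j}$ is almost surely carried by $\supp\mu$, so for all $z\in\Omega$ simultaneously,
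\[
\left|\int h_z\,d\nu_n-\int h_z\,d\mu\right|\le a+\sum_{i=1}^r|\nu_n(K_i)-\mu(K_i)|.
\]
By Lemma \ref{lem:hoeffding}, with the stated probability each term of the sum is at most $a/r$. On that event, $|\int h_z\,d\nu_n|\ge d(z)|m_\mu(z)|-2a\ge a$.
\end{proof}

The second lemma is deterministic.

\begin{lemma}\label{lem:pair}
Let $\lambda>0$, and let $f$ be a nonconstant monic polynomial with no zeros in $\Omega$ such that
\begin{equation}\label{eq:hyp}
d(z)\left|\frac{f'(z)}{f(z)}\right|\ge\lambda\qquad\text{for all }z\in\Omega.
\end{equation}
Let $g(z)=\prod_{l=1}^s(z-\xi_l)$, where $d(\xi_l)\ge3\eps$ for each $l$ and $4s^2\le\lambda$. Then $fg$ has exactly $s$ critical points in $\Omega$, and they can be labeled so that $|w_l-\xi_l|\le4s^2d(\xi_l)/\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, $f'$ has no zeros in $\Omega$, which settles the case $s=0$. For $s\ge1$, set
\[
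F_t:=f'g+tfg',\qquad 0\le t\le1.
\]
The leading coefficient $\deg f+ts$ never vanishes, so Lemma \ref{lem:roots} gives continuous paths of zeros $w_l(t)$. They end at the zeros of $F_1=(fg)'$. Since $F_0=f'g$, we may label them so that $w_l(0)=\xi_l$ for $l\le s$ and $w_l(0)\notin\Omega$ for $l>s$.

Every zero $z\in\Omega$ of any $F_t$ satisfies
\begin{equation}\label{eq:trap}
\min_j|z-\xi_j|\le\frac{s\,d(z)}{\lambda}.
\end{equation}
This is clear if $g(z)=0$, and otherwise it follows from
\[
\frac{\lambda}{d(z)}\le\left|\frac{f'(z)}{f(z)}\right|=t\left|\frac{g'(z)}{g(z)}\right|\le\frac{s}{\min_j|z-\xi_j|}.
\]

\emph{The count.} A point with $d(z)=2\eps$ is at distance at least $\eps$ from every $\xi_j$. It therefore violates \eqref{eq:trap}, because $s/\lambda\le1/4$. So $d(w_l(t))$ never equals $2\eps$. By continuity, the paths $w_1,\ldots,w_s$ stay in $\Omega$ and the others stay outside it.

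\emph{The distance.} Fix $l\le s$ and let $\rho:=\max_t|w_l(t)-\xi_l|$. Along this path $d\le d(\xi_l)+\rho$. By \eqref{eq:trap}, the path is covered by $s$ closed disks of radius $s(d(\xi_l)+\rho)/\lambda$. The map $z\mapsto|z-\xi_l|$ sends the path onto $[0,\rho]$, and it sends each disk into an interval no longer than the diameter of that disk. Hence
\[
\rho\le\frac{2s^2(d(\xi_l)+\rho)}{\lambda}\le\frac{2s^2d(\xi_l)}{\lambda}+\frac\rho2,
\]
which gives $|w_l(1)-\xi_l|\le\rho\le4s^2d(\xi_l)/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Take $a,r$ from Lemma \ref{lem:field}, and let
\[
c:=\min\left\{\frac{a}{2a+4},\ \frac a8,\ \frac{a^2}{r^2}\right\}.
\]
Then $k<n/2$, so the conclusion of that lemma holds for $X_1,\ldots,X_{n-k}$ with probability at least $1-2re^{-cn}$. Work on this event, and write $p_n=fg$ with $g(z):=\prod_{l=1}^s(z-\xi_l)$. The zeros of $f$ almost surely lie in $N_\mu(\eps)$. For $z\in\Omega$ and $l>s$ we have $|z-\xi_l|\ge d(z)-\eps\ge d(z)/2$, and thus
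\[
d(z)\left|\frac{f'(z)}{f(z)}\right|\ge a(n-k)-2k\ge\frac{an}2.
\]
Since $4s^2\le an/2$, Lemma \ref{lem:pair} applies with $\lambda=an/2$. It gives the count and the bound $|w_l-\xi_l|\le8s^2d(\xi_l)/(an)$. As $d(\xi_l)\le d(0)+|\xi_l|$, this is \eqref{eq:quant}.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:global}}\label{sec:app}

Like \cite{OW}, we follow Kabluchko's strategy \cite{K}. One shows that $\frac1n\log|p_n'/p_n|$ is small at a typical point, and then integrates with the help of an $L^2$ bound, as in Tao and Vu \cite{TV}. In \cite{K,OW} the $L^2$ bound comes from the Poisson--Jensen formula and is the longest step. We instead bound the \emph{difference} of the values at two independent points, which is immediate and requires no information about the roots. The upper bound in Step 1 below is similar to \cite[Lemma 2.1]{Z}.

We need a classical anti-concentration fact, for which we recall Esseen's argument \cite{E}.

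\begin{lemma}\label{lem:anti}
If $Y_1,Y_2,\ldots$ are iid complex random variables that are not almost surely constant, then $\sup_{u\in\C}\Prob(|Y_1+\cdots+Y_n-u|\le1)\to0$.
\end{lemma}

\begin{proof}
Passing to real or imaginary parts, we may take $Y_j$ and $u$ real. Let $\psi$ be the characteristic function of $Y_1$. The function
\[
\int_{-1}^1(1-|t|)e^{itx}\,dt=\left(\frac{\sin(x/2)}{x/2}\right)^2
\]
is nonnegative, and it is at least $1/2$ for $|x|\le1$. The probability in question is therefore at most $2\int_{-1}^1|\psi(t)|^n\,dt$. Fix distinct points $y,y'$ in the support of $Y_1$. If $|\psi(t)|=1$, then $t(y-y')\in2\pi\mathbb Z$. So $|\psi|<1$ almost everywhere, and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
If $\mu=\delta_b$, then $b$ is a critical point of multiplicity at least $n-k_n-1$, and the theorem follows. Assume that $\mu$ is not a point mass. Let $z_1,\ldots,z_n$ be the roots of $p_n$, let $w_1,\ldots,w_{n-1}$ be its critical points, and put
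\begin{equation}\label{eq:Ln}
L_n(z):=\frac{p_n'(z)}{p_n(z)}=\sum_{j=1}^n\frac1{z-z_j}=n\,\frac{\prod_i(z-w_i)}{\prod_j(z-z_j)},\qquad u_n:=\frac1n\log|L_n|.
\end{equation}
Let $\varphi$ be smooth with compact support in the disk $\{|z|<R\}$. Let $Z,Z'$ be uniform on this disk, independent of each other and of $X=(X_j)_{j\ge1}$.

\emph{Step 1: $u_n(Z)\to0$ in probability.} Since $\sup_{b\in\C}\E|Z-b|^{-1}<\infty$, we have $\E|L_n(Z)|=O(n)$, and so $\Prob(|L_n(Z)|>n^2)\to0$. Now let $z$ avoid the countable set formed by the atoms of $\mu$ and all the deterministic roots. Then $L_n(z)$ is a deterministic number plus a sum of $n-k_n$ nonconstant iid terms, so $\Prob(|L_n(z)|\le1)\to0$ by Lemma \ref{lem:anti}. Integrating over $z$ gives $\Prob(|L_n(Z)|\le1)\to0$. Thus $0\le u_n(Z)\le2(\log n)/n$ with probability tending to one.

\emph{Step 2: $V_n:=u_n(Z)-u_n(Z')$ tends to $0$ in $L^1$.} The quantity
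\[
B^2:=\sup_{b\in\C}\E\big(\log|Z-b|-\log|Z'-b|\big)^2
\]
is finite. Indeed, for $|b|\le2R$ we use the local square integrability of the logarithm, and for $|b|>2R$ the difference has modulus at most $\log3$. By the product formula in \eqref{eq:Ln}, $nV_n$ is a signed sum of $2n-1$ such differences. Minkowski's inequality, applied for fixed $X$, gives $\E V_n^2\le4B^2$. Hence $(V_n)$ is uniformly integrable, and $\E|V_n|\to0$ by Step 1.

\emph{Step 3: conclusion.} The identity $\Delta\log|z-b|=2\pi\delta_b$ gives
\[
\frac1n\sum_{i=1}^{n-1}\varphi(w_i)-\frac1n\sum_{j=1}^n\varphi(z_j)
=\frac{R^2}{2}\E\big[u_n(Z)\Delta\varphi(Z)\mid X\big]
=\frac{R^2}{2}\E\big[V_n\Delta\varphi(Z)\mid X\big],
\]
where the second equality holds because $\E\Delta\varphi(Z)=0$ and $Z'$ is independent of $(Z,X)$. The right side tends to $0$ in $L^1$ by Step 2. Also, $\frac1n\sum_j\varphi(z_j)\to\int\varphi\,d\mu$ almost surely, by the law of large numbers and $k_n=o(n)$. So $\int\varphi\,d\mu_n'\to\int\varphi\,d\mu$ in probability.

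Uniform approximation extends this to continuous $\varphi$ of compact support. Finally, if $\varphi$ is bounded and continuous and $0\le\chi\le1$ is a continuous cutoff of compact support, then
\[
\left|\int\varphi(1-\chi)\,d\mu_n'\right|\le\|\varphi\|_\infty\left(1-\int\chi\,d\mu_n'\right).
\]
The right side converges in probability to $\|\varphi\|_\infty(1-\int\chi\,d\mu)$, which can be made arbitrarily small. The theorem follows.
\end{proof}

\end{document}
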